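\documentclass[prl,nofootinbib,onecolumn]{revtex4}
\usepackage{amsmath,amssymb}
\def\mysection#1{\medskip{\bf #1.} }
\newcommand{\re}{\mathop{\rm Re}}
\newcommand{\im}{\mathop{\rm Im}}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\Kb}{\overline{K}{}^0}

\begin{document}

\title{\boldmath CP Violation in $\tau^\pm\to\pi^\pm K_S\nu$ and
$D^\pm\to\pi^\pm K_S$:\\ Detector-Independent Bounds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Standard Model CP asymmetries in $\tau\to\pi K_S\nu$ and
$D\to\pi K_S$ depend on the decay-time efficiency and on the detector
material, and have been computed for one detector model at a time. We
bound them for whole classes of detectors. If the efficiency does not
rise after one $K_S$ lifetime, and is otherwise arbitrary, the $\tau$
asymmetry in vacuum lies between $0.949$ and $1.30$ times
$2\re(\epsilon)\av{t}/\tau_S$, where $\av t$ is the mean decay time of
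the selected kaons. We then find the largest fraction of this asymmetry
that a given amount of material can cancel, wherever it is placed,
allowing for scattered kaons that pass the cuts. This gives a threshold
below which the asymmetry cannot be negative. The two constants and the
threshold are optimal to within one percent. We also give bounds for a
general initial kaon state.
\end{abstract}

\maketitle

%%%%%%%%%%%%%%%%%%%%
\mysection{Introduction}
There are now two measurements of the rate asymmetry between
$\tau^+\to\pi^+K_S\bar\nu_\tau$ and $\tau^-\to\pi^-K_S\nu_\tau$, both
allowing for additional neutral pions:
\begin{align}
A_\tau&=(-3.6\pm2.3\pm1.1)\times10^{-3}
 &&\text{BaBar \cite{BaBar}},\label{eq:babar}\\
A_\tau&=(+7.1\pm2.6\pm0.6\pm1.5)\times10^{-3}
 &&\text{Belle II, preliminary \cite{BelleII}}.\label{eq:belle}
\end{align}
The last error in Eq.~(\ref{eq:belle}) comes from unfolding the
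decay-time efficiency. The analogous asymmetry $A_D$ in
$D^\pm\to\pi^\pm K_S$ is needed at the level of $10^{-4}$ to calibrate
searches for CP violation in charm \cite{LHCb26}.

In the Standard Model (SM), the scale of both asymmetries is
$A_0\equiv2\re(\epsilon)\approx3.3\times10^{-3}$ \cite{LX,BS}. Two
effects separate this number from what is measured:
\begin{enumerate}
\item As shown by Grossman and Nir \cite{GN}, $K_S-K_L$ interference
makes the asymmetry a functional of the efficiency $F(t)$ for a
$K\to\pi\pi$ decay at proper time $t$.
\item The $K^0$ and $\Kb$ interact differently with the detector. The
resulting shift is of order $10^{-3}$ \cite{Ko}, and its theoretical
uncertainty is significant \cite{GLMPR}.
\end{enumerate}
Both contributions oscillate in $t$, so that even the sign of the
prediction is not evident. Ref.~\cite{GN} expected $A_\tau$ to be
generically positive and larger than $A_0$.

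We determine here how far the two effects can move the prediction. Our
main results are Eqs.~(\ref{eq:mean}) and (\ref{eq:main}). The first
replaces the function $F(t)$ by a single measured number. The second
replaces the material map and the nuclear amplitudes by a limit on their
integrated strength and a limit on their phase. We exhibit efficiencies
and material distributions that saturate both.

%%%%%%%%%%%%%%%%%%%%
\mysection{The kaon and detector parameters}
Proper time is measured in units of $\tau_S$. We take $t\ll\tau_L$ and
neglect $\Gamma_L/\Gamma_S$ and $\epsilon'/\epsilon$. We define
\begin{equation}
\omega\equiv\Delta m\,\tau_S=0.474,\qquad
\mu\equiv\tfrac12-i\omega,\qquad
\phi\equiv\arctan2\omega=43.5^\circ .
\end{equation}
The relation $\im(\epsilon)/\re(\epsilon)=2\omega$ \cite{GNP,GN} then
reads $\epsilon=A_0\mu^*$. With $K_{1,2}=(K^0\pm\Kb)/\sqrt2$, we have
$K_{S,L}=K_{1,2}+\epsilon K_{2,1}$, and only $K_1$ decays to two pions.
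We work to first order in $\epsilon$, in direct CP violation, and in the
probability of a nuclear interaction. All bounds below refer to this
order. Backgrounds, production asymmetries and the detection asymmetries
of charged particles are taken to be removed.

Let the parent decay produce the state $c_1K_1+c_2K_2$, with
$z\equiv c_2/c_1$ at most of order one. Up to direct CP violation, the
conjugate decay produces $c_1K_1-c_2K_2$. For the two modes of interest,
\begin{equation}\label{eq:z}
z_{\tau^+}=1,\qquad z_{D^+}=-\frac{1-r}{1+r},\qquad
r\equiv\frac{{\cal A}(D^+\to K^0\pi^+)}{{\cal A}(D^+\to\Kb\pi^+)} .
\end{equation}

By a {\it trajectory} we mean a fixed value of the kaon production
point, of its momentum $\vec p$, and of the other variables of the event.
Each trajectory has its own efficiency $0\le F(t)\le1$. Along it, the
kaon meets $\nu(s)\,ds$ nuclei per unit area between the times $s$ and
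$s+ds$. A sum over nuclear species is understood. An undeflected $K_S$
present at time $s$ is later reconstructed with probability $W(s)$, where
\begin{equation}\label{eq:W}
e^{-s}W(s)=\int_s^\infty dt\,F(t)e^{-t}.
\end{equation}

Let $f$ and $\bar f$ be the forward amplitudes of $K^0$ and $\Kb$ on a
nucleus. Let $M_X$ and $\bar M_X$ be their amplitudes for any collision,
elastic or inelastic, from which a neutral kaon emerges. The label $X$
specifies the momentum of that kaon and the state of everything else, and
$d\sigma=|M_X|^2dX$. A $K_S$ that leaves such a collision is accepted
with a probability that we write as $w_XW(s)$. We use
$f_\pm=(f\pm\bar f)/2$ and $M_\pm=(M_X\pm\bar M_X)/2$.

At zeroth order, the ratio of the $K_2$ and $K_1$ components at time $s$
is $ze^{\mu s}$. Forward scattering multiplies the $K^0$ component by
$1+2\pi if\nu\,ds/p$, and likewise for $\Kb$ \cite{Good}. The other
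collisions add in probability. The number of selected events is therefore
proportional to
\begin{align}
N={}&\int_0^\infty\! dt\,Fe^{-t}\left|c_1+\epsilon c_2(e^{\mu t}-1)
 +\frac{2\pi i}{p}\int_0^t\!ds\,\nu\,(f_+c_1+f_-c_2e^{\mu s})\right|^2
 \nonumber\\
&+\int_0^\infty\!ds\,\nu\,e^{-s}W(s)\int dX\,w_X
 \left|M_+c_1+M_-c_2e^{\mu s}\right|^2 .\label{eq:N}
\end{align}
The kaon-induced asymmetry is the ratio of the parts of $N$ that are odd
and even in $c_2$. We insert Eq.~(\ref{eq:W}) in the second line,
exchange the two time integrals, and find
\begin{equation}\label{eq:master}
A=A_{\rm dir}+A_0\,\bigl\langle\re\bigl[z\,(V+U)\bigr]\bigr\rangle,
\end{equation}
with
\begin{gather}
V(t)=2\mu^*(e^{\mu t}-1)=2|\mu|^2\int_0^tds\,e^{\mu s},\qquad
U(t)=\frac1{\re(\epsilon)}\int_0^tds\,\nu\,\Sigma\,e^{\mu s},
\label{eq:VU}\\
\Sigma=\frac{2\pi i}{p}f_-+\int dX\,w_X\,M_+^*M_- .\label{eq:Sigma}
\end{gather}
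Here $A_{\rm dir}$ is the asymmetry in $|c_1|^2$, which is negligible for
SM $\tau$ decays. The average runs over $t$ and over trajectories, with
weight $|c_1|^2Fe^{-t}$. To our order this is the distribution of the
selected events.

The optical theorem and $\re(M_+^*M_-)=(|M_X|^2-|\bar M_X|^2)/4$ give
\begin{equation}\label{eq:loss}
\re\Sigma=\tfrac14(\bar\sigma_{\rm loss}-\sigma_{\rm loss}),\qquad
\sigma_{\rm loss}\equiv\sigma_{\rm tot}-\int w_X\,d\sigma .
\end{equation}
Thus $\Sigma$ depends on the cuts. For example, suppose that elastic
collisions are kept up to a small momentum transfer $q_c$. The integral
in Eq.~(\ref{eq:Sigma}) is then $\pi q_c^2f_+^*f_-/p^2$. For an
absorptive amplitude, $f_+=ip\sigma_0/4\pi$, it rescales $\Sigma$ by
$1-\sigma_0q_c^2/8\pi$. With $\sigma_0\sim0.5$~b, as for silicon, this is
a $10\%$ change already at $q_c\sim45$~MeV. It is therefore useful to
have results that do not require the value of $\Sigma$.

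We assume only that the following hold on every trajectory:
\begin{enumerate}
\item[(a)] The efficiency does not increase for $t>t_*$, where
$0<t_*\le3$. At earlier times it is arbitrary.
\item[(b)] The material upstream of the last accepted decay satisfies
\begin{equation}\label{eq:xi}
\int ds\,\nu\,|\Sigma|\le\xi\,\re(\epsilon),\qquad
|\arg\Sigma|\le\psi\le\pi/2 .
\end{equation}
Its position and composition are arbitrary.
\end{enumerate}
Nothing is assumed about the kaon spectrum. The choice $\psi=\pi/2$ says
only that a $\Kb$ is lost at least as often as a $K^0$, as one expects
from hyperon production. The choice $\psi=\phi$ covers forward
regeneration at high energy, where
$\arg(f-\bar f)\approx-125^\circ$ \cite{LHCb14}, so that
$\arg\Sigma\approx-35^\circ$.

Under (a), the part of $F$ at $t>t_*$ is a positive superposition of
windows $t_*<t<T$, by the standard decomposition of a function into its
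level sets. Hence a function $y(t)$, which may depend on the trajectory,
has $\av y\ge0$ whenever
\begin{equation}\label{eq:test}
y(t)\ge0\quad\text{for all }t\le t_*,\qquad\text{and}\qquad
\int_{t_*}^Tdt\,e^{-t}y(t)\ge0\quad\text{for all }T>t_* .
\end{equation}

%%%%%%%%%%%%%%%%%%%%
\mysection{The dependence on the efficiency}
In vacuum $A_\tau=A_0\av v$, where
\begin{align}
v(t)&\equiv\re V=e^{t/2}(\cos\omega t+2\omega\sin\omega t)-1,\qquad
v'(t)=2|\mu|^2e^{t/2}\cos\omega t,\\
G(T)&\equiv\int_0^Tdt\,e^{-t}v=1+e^{-T}-2e^{-T/2}\cos\omega T .
\end{align}
Let $t_q\equiv\pi/2\omega=3.314$. The slope $v'$ rises until
$t=(\pi/2-\phi)/\omega=1.71$, falls to zero at $t_q$, and is negative
between $t_q$ and $3t_q$. For $T\ge t_q$, the function
$e^{-T/2}\cos\omega T$ is largest at $T_m=(3\pi/2+\phi)/\omega=11.54$.
It follows that
\begin{equation}\label{eq:G0}
G(T)\ge1-2\sin\phi\;e^{-T_m/2}>G_0\equiv0.9957\qquad(T\ge t_q),
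\end{equation}
while $G(T_m)<G_0+3\times10^{-5}$. Other values that we use are listed in
Table~\ref{tab}.

In this section we set $t_*=1$. To compare $\av v$ with $\av t$, define
\begin{equation}
\Delta(t)=v(t)-\kappa t,\qquad
I(T)=\int_1^Tdt\,e^{-t}\Delta
=G(T)-G(1)-\kappa\left[2e^{-1}-(1+T)e^{-T}\right].
\end{equation}

First take $\kappa=v'(0)=0.94935$. On $[0,t_q]$, $\Delta$ rises from zero
and then falls to $\Delta(t_q)=3.971-3.146>0$, so it is non-negative
there. For $T\ge t_q$, Eq.~(\ref{eq:G0}) gives
$I>0.9957-0.2886-0.6985>0$. Thus $\Delta$ satisfies Eq.~(\ref{eq:test}).

Next take $\kappa=1.30$. On $[0,1]$, $v$ is convex, so $v\le v(1)\,t$ and
$\Delta\le0$. On $[0,3t_q]$ the successive signs of $\Delta'$ are
$-,+,-$, so $\Delta$ is positive on a single interval. Since
$\Delta(2.9)=0.025$ and $\Delta(3)=-0.034$, this interval ends between
$2.9$ and $3$. Its end is the only local maximum of $I$ in $(1,3t_q)$.
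With $I(3)=-0.0025$, that maximum is at most
$I(3)+0.1\times0.034\,e^{-2.9}<0$. For $T\ge3t_q$ we have
$G\le(1+e^{-T/2})^2<1.02$, and so $I<1.02-0.28-1.30\times0.73<0$. Thus
$-\Delta$ satisfies Eq.~(\ref{eq:test}).

We conclude that every efficiency that does not rise after $\tau_S$ obeys
\begin{equation}\label{eq:mean}
\boxed{\;0.949\,\av t\;\le\;\av v\;\le\;1.30\,\av t\;}
\end{equation}
The lower limit is approached by a short window at $t=0$. The window
$1<t<3$ gives $\av v/\av t=1.295$.

For complex $z$ we also need
\begin{equation}
\tilde v(t)\equiv-\im V=2|\mu|^2\int_0^tds\,e^{s/2}\sin\omega s,\qquad
H(T)\equiv\int_0^Tdt\,e^{-t}\tilde v
=2\omega(1-e^{-T})-2e^{-T/2}\sin\omega T .
\end{equation}
For $t\le t_q$, the ratio $\tilde v/v$ is the mean of $\tan\omega s$ over
$[0,t]$ with the positive weight $v'(s)$. It is therefore non-negative
and increasing, and it is below $\tan\omega<0.52$ for $t\le1$. The ratio
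$R(T)=[H(T)-H(1)]/[G(T)-G(1)]$ is then also non-negative and increasing
up to $t_q$. For $T\ge t_q$,
\begin{equation}
0.53<2\omega(1-e^{-t_q})-2e^{-t_q/2}\le H(T)\le
2\omega+2\sin\phi\;e^{-(\pi+\phi)/2\omega}<0.9705 .
\end{equation}
With $H(1)=0.0456$ and Eq.~(\ref{eq:G0}), we get $0\le R<1.31$ for all
$T$. Applying Eq.~(\ref{eq:test}) to $\tilde v$ and to $1.31v-\tilde v$
yields
\begin{equation}\label{eq:k}
\av V=(1-ik)\av v,\qquad 0\le k\le1.31 .
\end{equation}

\begin{table}[t]
\caption{The vacuum functions at $t=t_*$, and the critical strength of
Eq.~(\ref{eq:xic}), rounded down.}\label{tab}
\begin{tabular}{c@{\qquad}c@{\qquad}c@{\qquad}c@{\qquad}c}
\hline\hline
$t_*$&$v(t_*)$&$G(t_*)$&$\xi_c\ (\psi=\pi/2)$&$\xi_c\ (\psi=\phi)$\\
\hline
1&1.1804&0.2886&1.56&5.38\\
2&2.6787&0.7062&0.96&2.20\\
3&3.8661&0.9836&0.05&0.09\\
\hline\hline
\end{tabular}
\end{table}

%%%%%%%%%%%%%%%%%%%%
\mysection{The dependence on the material}
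We return to general $t_*$ and write $A_\tau=A_0\av{v+u}$, with
$u\equiv\re U$. We treat the cases $\psi\le\phi$ and $\psi=\pi/2$. The
bound for the latter also holds at intermediate angles.

Put $\theta=\pi/2-\psi$. Condition (b) implies
$\re(\Sigma e^{-i\omega s})\ge-|\Sigma|\,b(s)$, where
\begin{equation}
b(s)=\begin{cases}
0&\omega s\le\theta,\\
\sin(\omega s-\theta)&\theta\le\omega s\le\theta+\pi/2,\\
1&\omega s\ge\theta+\pi/2 .
\end{cases}
\end{equation}
In the middle range equality holds for $\arg\Sigma=-\psi$. The function
$b$ is non-decreasing. The function $h(s)\equiv e^{-s/2}b(s)$ is
non-decreasing up to $s_0=(\theta+\phi)/\omega$ and falls afterwards. Its
largest value at $s\ge t_*$ is thus $h(s_*)$, with $s_*=\max(t_*,s_0)$.
We define the critical strength
\begin{equation}\label{eq:xic}
\xi_c=\min\left\{\frac{G'(t_*)}{h(t_*)},\;
\frac{G_0-G(t_*)}{h(s_*)}\right\},
\end{equation}
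where the first entry is omitted if $h(t_*)=0$. We now check that $v+u$
satisfies both parts of Eq.~(\ref{eq:test}) when $\xi=\xi_c$.

Consider first $t\le t_*$. Since $e^{s/2}b(s)$ is non-decreasing,
$u(t)\ge-\xi_ce^{t/2}b(t)$. For $\omega t\le\theta$ this gives
$v+u\ge v\ge0$. For $\theta/\omega\le t\le t_*$ it gives
\begin{equation}\label{eq:P}
v+u\ge e^{t/2}P(t)-1,\qquad
P(t)=\cos\omega t+2\omega\sin\omega t-\xi_c\sin(\omega t-\theta).
\end{equation}
The right-hand side is non-negative at $t=\theta/\omega$, where it equals
$v$. It is non-negative at $t_*$ by the first entry of
Eq.~(\ref{eq:xic}). The sinusoid $P$ is then positive at two points less
than half a period apart, and hence between them. There $t/2+\ln P$ is
concave. Being non-negative at both ends, it is non-negative throughout,
and $v+u\ge0$.

Consider next a window $[t_*,T]$. A layer of unit strength at
$s\in[t_*,T]$ lowers the integral in Eq.~(\ref{eq:test}) by at most
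$e^{s/2}b(s)(e^{-s}-e^{-T})$. A layer at $s<t_*$ lowers it by no more
than this expression at $s=t_*$. Since $u$ is linear in the material, it
suffices to show that
\begin{equation}
J\equiv G(T)-G(t_*)-\xi_c\,h(s)\,(1-e^{s-T})\ge0
\qquad(t_*\le s\le T).
\end{equation}
For $T\ge t_q$ this follows from Eq.~(\ref{eq:G0}) and the second entry
of Eq.~(\ref{eq:xic}). For $T<t_q$, both $v$ and $G$ are increasing.
Therefore $G(T)-G(s)\ge G'(s)(1-e^{s-T})$ and $G(s)\ge G(t_*)$. This
gives $J\ge(1-e^{s-T})\,\Phi(s)$, where
\begin{equation}
\Phi(s)\equiv G(s)+G'(s)-G(t_*)-\xi_ch(s),\qquad
G(s)+G'(s)=1-e^{-s/2}\,\frac{\cos(\omega s+\phi)}{\cos\phi}.
\end{equation}
It remains to show that $\Phi\ge0$ on $[t_*,t_q]$.
\begin{enumerate}
\item Let $\psi\le\phi$. Where $h=0$, we have $\Phi\ge0$ because $G$ is
increasing. Where $h>0$, we have $\pi/2<\omega s+\phi<\pi$. Then
$G+G'\ge1$, and $\Phi\ge1-G(t_*)-\xi_ch(s_*)>0$.
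\item Let $\psi=\pi/2$. The first entry of Eq.~(\ref{eq:xic}) gives
$\Phi(t_*)\ge0$. The right-hand side of Eq.~(\ref{eq:P}) vanishes at
$t=0$ and was shown to be non-negative, so its initial slope,
$2|\mu|^2-\xi_c\omega$, is non-negative. Hence
\begin{equation}
\Phi'(s)=e^{-s/2}\left[(2|\mu|^2-\xi_c\omega)\cos\omega s
+\tfrac12\xi_c\sin\omega s\right]\ge0 .
\end{equation}
\end{enumerate}
This proves $\av{v+u}\ge0$ at $\xi=\xi_c$. For any other $\xi$ we rescale
$\nu\Sigma$ by $\xi_c/\xi$, and obtain $\av u\ge-(\xi/\xi_c)\av v$.
Consequently,
\begin{equation}\label{eq:main}
\boxed{\;A_\tau\;\ge\;2\re(\epsilon)\,\av v
\left(1-\frac{\xi}{\xi_c}\right),\qquad\av v\ge0\;}
\end{equation}

The value of $\xi_c$ cannot be raised by as much as one percent. If the
first entry of Eq.~(\ref{eq:xic}) is the smaller, place one thin layer
with $\arg\Sigma=-\psi$ at $t_*$, and accept only decays immediately
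behind it. Then $\av u/\av v\to-\xi h(t_*)/G'(t_*)$, which saturates
Eq.~(\ref{eq:main}). Otherwise, place the layer at $s_*$ and use the
window $[t_*,T_m]$. Then
\begin{equation}
\frac{\av u}{\av v}=-\xi\,
\frac{h(s_*)\,(1-e^{s_*-T_m})}{G(T_m)-G(t_*)} .
\end{equation}
Since $s_*<5$ and $G_0-G(t_*)>0.012$, this is within $0.5\%$ of
$-\xi/\xi_c$.

A limit in the other direction follows from Eqs.~(\ref{eq:W}) and
(\ref{eq:VU}). On one trajectory, a layer at $s$ enters $\av U$ with the
factor $e^{\mu s}Q(s)$, where $Q(s)=e^{-s}W(s)/W(0)\le1$ is the fraction
of selected decays later than $s$. By (a), $W$ does not increase beyond
$t_*$, so that $Q(s)\le e^{t_*-s}$ there. Hence
$|\av U|\le\xi e^{t_*/2}$. For $t_*=1$ and $\xi\le\xi_c$, our results
combine into
\begin{equation}\label{eq:both}
0.949\left(1-\frac\xi{\xi_c}\right)\av t\;\le\;
\frac{A_\tau}{2\re(\epsilon)}\;\le\;1.30\,\av t+1.65\,\xi .
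\end{equation}
For $t_*=1$ and any sample with a fixed value of $z$,
Eq.~(\ref{eq:k}) gives
\begin{equation}\label{eq:genz}
\frac{A-A_{\rm dir}}{2\re(\epsilon)}=\av v\,(\re z+k\im z)+\delta,
\qquad0\le k\le1.31,\qquad|\delta|\le1.65\,|z|\,\xi .
\end{equation}

Several consequences follow:
\begin{enumerate}
\item The expectation of Ref.~\cite{GN} can now be made precise. For
$t_*=1$, the asymmetry is positive whenever $\xi<\xi_c$. In vacuum it
exceeds $A_0$ if $\av t>1.06$, and falls short of $A_0$ if $\av t<0.76$.

\item The mean decay time alone fixes the vacuum prediction to within
$\pm6\times10^{-4}\av t$. For $\av t\sim1$, this is less than half of the
unfolding error in Eq.~(\ref{eq:belle}). An experiment can do better
still by evaluating $\av v$ on its own events, and can then use
Eq.~(\ref{eq:main}) directly.

\item The assumptions are mild for a $B$-factory. The Belle II-type
efficiency of Ref.~\cite{GLMPR} has a $2$~mm cut on the decay length and
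falls with distance thereafter, so that $t_*<1$. The geometry called
Case~II in Ref.~\cite{Ko} has $1$~mm of beryllium and $1.3$~mm of
silicon. As a rough estimate for $p\sim1.5$~GeV, we take
$\bar\sigma_{\rm tot}-\sigma_{\rm tot}\sim0.1$~b and $0.2$~b,
respectively. With $|\Sigma|\le\re\Sigma/\cos\phi$, this gives
$\xi\sim0.5$ at normal incidence, a tenth of the critical value. For
$\xi\le0.5$, Eq.~(\ref{eq:both}) gives $A_\tau\ge2.8\times10^{-3}\av t$
if $\psi=\phi$, and $A_\tau\ge2.1\times10^{-3}\av t$ if $\psi=\pi/2$.
Slow or oblique kaons have larger $\xi$, so the bound is best applied in
bins of momentum and angle.

\item The central value in Eq.~(\ref{eq:babar}) stays negative if the
nuclear correction of about $10^{-3}$ is undone. No error in the
modeling of the kaon efficiency or of the material can make it the SM
expectation, as long as (a) and (b) hold with $\xi\le\xi_c$.

\item For $D^+$ decays, Eq.~(\ref{eq:z}) gives
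$|1+z|\le2|r|/(1-|r|)$. With the estimate $|r|\approx0.073$ \cite{YWL},
the factor $\re z+k\im z$ in Eq.~(\ref{eq:genz}) lies between $-1.26$ and
$-0.74$ for every strong phase.

\item Some restriction on $F$ is needed to fix the sign. Since
$G(3.1)=1.002>G(T_m)$, the window $3.1<t<T_m$ has a negative asymmetry
even in vacuum. A large negative value, however, requires that most
decays be discarded. Let $\eta$ be the mean of $W(0)$, that is, the
accepted fraction of $K_S$ decays. We have $v\ge0$ for $t\le4.7$. The
total decrease of $G$ is thus at most $e^{-4.7}$ plus the total decrease
of $-2e^{-t/2}\cos\omega t$. Summing over the extrema of the latter gives
$2\sin\phi\,e^{-(\phi+\pi/2)/2\omega}/(1-e^{-\pi/2\omega})=0.1223$. Using
also $W\le1$ and $h<0.31$, we find, without assumption (a),
\begin{equation}\label{eq:anyF}
A_\tau\ge-2\re(\epsilon)\,\frac{0.132+0.31\,\xi}{\eta}.
\end{equation}
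\end{enumerate}

We close with the relation to earlier work. The vacuum term $A_0\av v$
and its value for a single window are the results of Ref.~\cite{GN}. The
closest later study is Ref.~\cite{GLMPR}, which separates the efficiency
into a kaon spectrum and a detector factor, includes forward
regeneration, and evaluates the asymmetry for a Belle II-type model. The
forward term in Eq.~(\ref{eq:Sigma}) goes back to
Refs.~\cite{Good,Fetscher}, and was applied to these asymmetries in
Ref.~\cite{Ko}. Evaluating the prediction candidate by candidate is the
method of Ref.~\cite{LHCb14}. The effect of $r$ was found in
Ref.~\cite{YWL}, and other initial states are treated in
Refs.~\cite{GS,BM}. Regeneration away from the forward direction has long
been known \cite{Good61}, and LHCb recently added diffraction
regeneration to its model of $A_D$ \cite{LHCb26}. We claim no priority
for including scattered kaons, and we have not compared
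Eq.~(\ref{eq:Sigma}) term by term with that model. Its role here is to
collect all collisions into one quantity that can be bounded. The studies
of CP asymmetries just cited work with a specified efficiency and
material. To our knowledge, the bounds over all efficiencies and material
distributions, Eqs.~(\ref{eq:mean}), (\ref{eq:main}) and
(\ref{eq:both})--(\ref{eq:anyF}), and the threshold (\ref{eq:xic}) are
new.

%%%%%%%%%%%%%%%%%%%%
\mysection{Conclusions}
The SM asymmetry in $\tau\to\pi K_S\nu$ depends on the experiment, but
the extent of this dependence can be determined in advance. If the
efficiency does not rise after $\tau_S$, the vacuum asymmetry equals
$2\re(\epsilon)\av t/\tau_S$ times a number between $0.949$ and $1.30$.
Material of strength $\xi$ that removes $\Kb$ at least as often as $K^0$
cancels at most a fraction $\xi/1.56$ of it. The fraction drops to
$\xi/5.38$ if the phase of $\Sigma$ is within $43.5^\circ$ of zero.

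These statements hold at first order in $\epsilon$ and in the detector
thickness, for final states with one neutral kaon. A simulation of a
well-understood detector gives a narrower prediction. The bounds remain
valid when its efficiency, material map or nuclear amplitudes are wrong,
provided that (a) and (b) hold. A significant violation of
Eq.~(\ref{eq:main}) would then have to originate outside the propagation
and selection of the neutral kaon. This complements the no-go theorem of
Ref.~\cite{CCH}, which constrains explanations of Eq.~(\ref{eq:babar}) by
heavy new physics. If future measurements quote $\av t$ and $\av V$ for
the selected events, together with $t_*$ and a limit on $\xi$, they can
be tested against the SM without unfolding.

\end{document}
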